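\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\bbc{{\mathbb C}}
\def\bbq{{\mathbb Q}}
\def\bbr{{\mathbb R}}
\def\bbz{{\mathbb Z}}
\def\CP{{\mathbb C}{\mathbb P}}
\def\cala{{\mathcal A}}
\def\HF{\operatorname{HF}}

\begin{document}

\title{Non-Elliptic Periodic Points in Complex Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Hamiltonian diffeomorphism of $\CP^n$ with a non-elliptic periodic point has infinitely many periodic points, provided that the multipliers of modulus one satisfy a one-sided approximation condition. The condition holds for almost every and for Baire generic multipliers, and it holds for every single irrational pair. As a consequence, all fixed points of a strongly non-degenerate pseudo-rotation of $\CP^3$ are elliptic. This settles, for strongly non-degenerate maps, the first open dimension of the ellipticity conjecture of Ginzburg and G\"urel.
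\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the linear type of the periodic points of a Hamiltonian diffeomorphism of $\CP^n$ that has only finitely many of them. The standard examples are the {\it pseudo-rotations}, that is, the maps with exactly $n+1$ periodic points. They include generic projective unitary transformations, but also ergodic maps \cite{AK70,LRS22}. Ginzburg and G\"urel have conjectured \cite{GG18,GG22} that the fixed points of a pseudo-rotation are always elliptic, as they are for a true rotation.

Two kinds of results support the conjecture. The first is analytic. It was shown in \cite{GG14} that one hyperbolic periodic point forces infinitely many periodic points, and in \cite{GG18} that the same is true of a fixed point which is isolated as an invariant set and has non-zero local Floer homology. The possibility of replacing `hyperbolic' by `non-elliptic' is raised in \cite{GG15}. The second kind is combinatorial. By studying the indices of iterates, it is proved in \cite{GG22} that the fixed points of a strongly non-degenerate pseudo-rotation of $\CP^2$ are elliptic. In higher dimension the same is proved there for balanced pseudo-rotations under a non-resonance condition on the data of all the fixed points. For Reeb flows on spheres the corresponding results are in \cite{CGG24,CGG26}, and there too ellipticity of all orbits without a non-resonance condition is obtained only for return maps of dimension at most four. Neither approach reaches a point of $\CP^3$ with one elliptic pair of multipliers and a four dimensional hyperbolic block. Such a point need not be isolated as an invariant set, and all its iterated indices can agree with those of a true rotation (Example \ref{invisible}).

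Our main result, Theorem \ref{main}, says that a non-elliptic periodic point forces infinitely many periodic points on $\CP^n$ whenever its angle vector is {\it one-sided} in the sense of Definition \ref{onesided}. This condition involves only the unit multipliers of that one point. It holds on a residual set of full measure, and for every irrational angle when there is just one elliptic pair. Nothing is assumed about nonlinear terms or about the other periodic points. It follows (Corollary \ref{cp3}) that every fixed point of a strongly non-degenerate pseudo-rotation of $\CP^3$ is elliptic. We do not prove the full conjecture for $n\geq 4$; the remaining case is described in Remark \ref{remains}.

The proof follows the general plan of \cite{GG14}, in which quantum multiplication produces Floer trajectories of small energy and a crossing energy estimate forbids them. When there are elliptic directions, a crossing energy bound that is uniform in the period is false. We replace it by a bound that holds on only one side of the orbit, in a tube whose radius is a small power of the energy. At that scale a normal form of finite order is accurate enough, and Dirichlet's theorem supplies action gaps that are smaller still. All maps in this paper are $C^\infty$ unless stated otherwise.

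Here is an outline. Section \ref{basic} introduces the arithmetic condition and collects what we need from Floer theory. In Section \ref{normal} we put the Hamiltonian in normal form along the orbit and show that the resonant terms in the elliptic directions vanish. Section \ref{crossing} contains the crossing energy estimate, and Section \ref{finite} the main theorem and its corollaries. Section \ref{examples} gives examples that show the scope of the results.

\section{Basic Notions}\label{basic}

\subsection{Periodic Points and Angle Vectors}
Let $x$ be a point of period $p$ of a symplectomorphism $\varphi$ of a $2n$-manifold. Its {\it multipliers} are the eigenvalues of $d\varphi^p(x)$. The generalized eigenspaces of the multipliers of modulus one span a symplectic subspace, the {\it center}, whose dimension we denote by $2m$. The point is {\it elliptic} if $m=n$, {\it hyperbolic} if $m=0$, and {\it strongly non-degenerate} if no multiplier is a root of unity. We say that $x$ has {\it angle vector} $\theta\in\bbr^m$ if the restriction of $d\varphi^p(x)$ to the center is symplectically conjugate to the rotation $R=R^1$ of $\bbc^m$, where
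$$R^t(z_1,\ldots,z_m)=(e^{2\pi it\theta_1}z_1,\ldots,e^{2\pi it\theta_m}z_m).$$
We write $\{a\}$ for the fractional part of $a\in\bbr$ and $\|a\|$ for its distance to $\bbz$.

\begin{definition}\label{onesided}
A vector $\theta\in\bbr^m$, $m\geq1$, is {\bf one-sided} if there is an integer $A\geq 1$ such that, for a sequence of positive numbers $\tau$ tending to $0$, one can find $q\in\bbz$ with
\begin{equation}\label{os}
|q|\leq\tau^{-A},\qquad \tau^A\leq\{q\theta_j\}\leq\tau\quad (j=1,\ldots,m).
\end{equation}
\end{definition}

In this case each $\theta_j$ is irrational, and $|q|\to\infty$ as $\tau\to 0$. If $\theta$ is one-sided then so is $b\theta$ for every positive integer $b$: keep $q$ and replace $(\tau,A)$ by $(b\tau,A+1)$. So the condition survives passage to an iterate.

\begin{lemma}\label{prevalent}
For $m=1$ every irrational number is one-sided. For every $m$ the one-sided vectors form a residual set of full measure that contains all Diophantine vectors.
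\end{lemma}

\begin{proof}
For $m=1$ there are infinitely many $q>0$ with $0<\|q\theta\|<1/q$. Take $\tau=\|q\theta\|$ and $A=1$, and change the sign of $q$ if necessary. In general, the set of $\theta$ for which $\frac12q^{-1/2}<\{q\theta_j\}<q^{-1/2}$, $j=1,\ldots,m$, holds for some $q\geq Q$ is open and dense for each $Q$. The intersection of these sets consists of one-sided vectors. Finally, suppose that $\|\ell\cdot\theta\|\geq c|\ell|^{-b}$ for all non-zero $\ell\in\bbz^m$, as is true of almost every $\theta$. By the quantitative form of Kronecker's theorem \cite[Chapter V]{Cas57} there is an $A$ such that the points $q\theta$ with $|q|\leq\tau^{-A}$ meet every cube of side $\tau/2$ in $\bbr^m/\bbz^m$, for all small $\tau$. Apply this to $[\tau/2,\tau]^m$.
\end{proof}

\subsection{Floer Homology of Projective Space}\label{floer}
We give a line in $\CP^n$ area $1$, use rational coefficients, and otherwise follow the conventions of \cite[Section 2]{GG18}. Let $H$ be a $1$-periodic Hamiltonian with time one map $\varphi$, and write $H^k$ for $H$ regarded as $k$-periodic. A capped $k$-periodic orbit $y$ has an action $\cala(y)$ and a mean index $\Delta(y)$, both homogeneous under iteration. A change of capping adds an integer multiple of $(1,2(n+1))$ to $(\cala,\Delta)$. If $y$ is non-degenerate with center of dimension $2m$, its Conley-Zehnder index satisfies \cite{SZ92}
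\begin{equation}\label{index}
|\mu(y)-\Delta(y)|\leq m,\qquad (-1)^{n-\mu(y)}={\rm sign}\det(I-d\varphi^k).
\end{equation}

The group $\HF_*(H^k)$ has a basis $\alpha_l$, $l\in\bbz$, with $\alpha_l$ of degree $2l-n$. The hyperplane class $h$ acts on the total and the filtered Floer homology by the cap product, and $h\cap\alpha_l=\alpha_{l-1}$. At the chain level it counts Floer trajectories of index two that meet a hyperplane at a marked point. We denote the spectral invariant of $\alpha_l$ by $c_l$, so that $c_{l+n+1}=c_l+1$. When $\varphi^k$ has finitely many fixed points we have the following facts, for which see \cite{GG09} and the summaries in \cite[Section 2]{GG18} and \cite[Section 2]{GG22}:
\begin{enumerate}
\item[(F1)] $c_l<c_{l+1}$ for all $l$.
\item[(F2)] $c_l$ is the action of a capped orbit whose local Floer homology is non-zero in degree $2l-n$.
\item[(F3)] The local Floer homology of $y$ is supported in $[\Delta(y)-n,\Delta(y)+n]$.
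\item[(F4)] In a small enough action window about a value $c$, the Floer complex of a small non-degenerate perturbation splits into the local complexes of the orbits of action $c$.
\end{enumerate}
We also use Shelukhin's theorem on the Hofer-Zehnder conjecture \cite[Theorem A]{She22}, in the following form.

\begin{theorem}\label{shelukhin}
If a Hamiltonian diffeomorphism of $\CP^n$ has finitely many periodic points, then the dimensions of the local Floer homology groups of its fixed points add up to $n+1$.
\end{theorem}

Fix a $1$-periodic compatible almost complex structure $J$. For a solution $u:\bbr\times\bbr/k\bbz\to\CP^n$ of Floer's equation $\partial_su+J(\partial_tu-X_H)=0$ we write $E(u)=\iint|\partial_su|^2$. There are constants $C,E_0>0$, depending on $H$ and $J$ but not on $k$, such that
\begin{equation}\label{mvi}
\sup|\partial_su|\leq CE(u)^{1/4}\qquad\text{if } E(u)\leq E_0.
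\end{equation}
This is the mean value inequality applied on small discs in the universal cover of the cylinder \cite[Section 1.5]{Sal99}. It was used in the study of pseudo-rotations in \cite{Bra15,GG18}.

\section{The Normal Form Along an Orbit}\label{normal}

\subsection{Adapted Charts}
Let $x$ be a fixed point of $\varphi$ with angle vector $\theta$, and let $x(t)$ be its orbit. On the symplectic complement of the center $d\varphi(x)$ has the form $L\oplus (L^T)^{-1}$ with $L$ expanding. Since $L^2$ has a real logarithm, after replacing $\varphi$ by $\varphi^2$ we may write this part as $\exp(iS)$. Here $S$ is a real symmetric operator on $\bbc^{n-m}$, and $iS$ has no eigenvalue on the imaginary axis. We assume from now on that this has been done.

By a {\it chart along} $x$ we mean a smooth $1$-periodic family of Darboux charts centered at $x(t)$, with coordinates $u=(z,w)\in\bbc^m\times\bbc^{n-m}$. In such a chart the flow is given by $\dot u=i\nabla H$ for a $1$-periodic function that we again call $H$.

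\begin{lemma}\label{nf}
For every $N\geq4$ there is a chart along $x$ in which
\begin{equation}\label{nfeq}
H=\pi\sum_j\theta_j|z_j|^2+\tfrac12\langle Sw,w\rangle+P(R^{-t}z)+G(t,u)+O(|u|^N).
\end{equation}
Here $P$ is a polynomial with terms of degrees $3,\ldots,N-1$ and $P\circ R=P$, while $G$ is a polynomial in $u$ whose monomials have degree at least $3$ in $u$ and at least $2$ in $w$.
\end{lemma}

\begin{proof}
This is the usual Birkhoff procedure. Floquet's theorem gives the quadratic part $H_2$. Changing coordinates by the time one map of a homogeneous polynomial $\chi_t$ of degree $d\geq3$, periodic in $t$, leaves the terms of lower degree alone. It changes those of degree $d$ by $\pm(\partial_t+X_{H_2})\chi$. This operator preserves the degree in $w$.

On polynomials of degree one in $w$ the eigenvalues of $X_{H_2}$ have non-zero real part, so all such terms can be removed. On $z^a\bar z^b$ the eigenvalue is $2\pi i\kappa$ with $\kappa=(a-b)\cdot\theta$. So the coefficient of this monomial can be removed if $\kappa\notin\bbz$, and reduced to a constant multiple of $e^{-2\pi i\kappa t}$ if $\kappa\in\bbz$. Doing this for $d=3,\ldots,N-1$ gives (\ref{nfeq}).
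\end{proof}

\subsection{The Resonant Terms}
The next result is in the spirit of the Birkhoff-Lewis theorem \cite{BL34}. One-sidedness and the mountain pass theorem take the place of the twist condition.

\begin{proposition}\label{flat}
If $\theta$ is one-sided and $x$ is not a limit of other periodic points, then $P=0$ in {\rm(\ref{nfeq})}.
\end{proposition}

\begin{proof}
Suppose not, and let $P_d$ be the lowest non-zero homogeneous part of $P$, so $3\leq d<N$. Choose a sign $\sigma$ such that $\sigma P_d$ takes a negative value.

The subspace $w=0$ is invariant up to $O(|z|^{N-1})$. So $\varphi$ has a local center manifold $w=g(z)$, of any prescribed finite smoothness, with $g=O(|z|^{N-1})$ \cite{Car81}. The symplectic form induced on it differs from the standard one by $O(|z|^{2N-4})$, so Moser's argument gives Darboux coordinates of the form $z+O(|z|^N)$. In these coordinates the restriction of $\varphi$ is a symplectic map
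$$f(z)=R\bigl(z+i\nabla P_d(z)\bigr)+O(|z|^d),$$
where the derivative of the remainder is $O(|z|^{d-1})$.

The closure of $\{k\theta : k\geq1\}$ in $\bbr^m/\bbz^m$ is a closed subgroup. By (\ref{os}) it meets the open positive orthant arbitrarily near $0$, so its Lie algebra contains a vector $v$ with all $v_j>0$. Hence, for each small $\tau>0$ there is a $k\geq 1$ with $k\theta\equiv\sigma\tau v+O(\tau^2)$ mod $\bbz^m$. Define $r$ by $kr^{d-2}=\tau$, and note that $r\to0$ with $\tau$. Put
$$f_r(z)=r^{-1}f(rz),\qquad Q(z)=\pi\sum_jv_j|z_j|^2,\qquad \Psi=Q+\sigma P_d.$$
On any fixed ball, $f_r=R({\rm id}+r^{d-2}i\nabla P_d)+O(r^{d-1})$ in the $C^1$ norm. The isometry $R$ commutes with $i\nabla P_d$. So composing $k$ times shows that $f_r^k$ is $O(\tau)$-close to the identity in $C^1$, and that
$$f_r^k(z)=R^k\bigl(z+\tau i\nabla P_d(z)\bigr)+O(\tau^2+\tau r)=z+\sigma\tau\, i\nabla\Psi(z)+o(\tau)$$
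uniformly on the ball. Being symplectic and $C^1$-close to the identity, $f_r^k$ has a generating function $\Psi_\tau$, with $\Psi_\tau(0)=0$ and
$$f_r^k(z)-z=\sigma\tau\, i\nabla\Psi_\tau\bigl(\tfrac12(z+f_r^k(z))\bigr).$$
As $\tau\to0$ we have $\Psi_\tau\to\Psi$ in $C^1$ on every ball.

Now $\Psi$ has a strict local minimum at $0$ and takes negative values, so it has a mountain pass level $c>0$. It also satisfies
\begin{equation}\label{ar}
d\cdot\Psi(z)-\langle\nabla\Psi(z),z\rangle=(d-2)Q(z).
\end{equation}
Let $D$ be a ball about $0$ whose interior contains the compact set on which $(d-2)Q(z)\leq d(c+1)+|z|$. Using a cutoff, choose $\Psi'_\tau$ equal to $\Psi_\tau$ on $D$ and to $\Psi$ outside $2D$, with $\Psi'_\tau-\Psi\to0$ in $C^1$. By (\ref{ar}) it satisfies the Palais-Smale condition. So by \cite{AR73} it has a critical point whose critical value tends to $c$. For small $\tau$ this point is not $0$, and by (\ref{ar}) again it lies in the interior of $D$. It therefore gives a non-zero fixed point of $f^k$ of size $O(r)$. So other periodic points of $\varphi$ accumulate at $x$, which is a contradiction.
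\end{proof}

\section{One-Sided Crossing Energy}\label{crossing}

Fix an integer $B\geq1$ and put $N=16B+9$. Throughout this section we work in a chart along $x$ in which (\ref{nfeq}) holds with $P=0$. We choose a $1$-periodic $J$ that is multiplication by $i$ in the chart near $u=0$, so that there Floer's equation reads
$$\partial_su+i\partial_tu+\nabla H(t,u)=0.$$
The {\it $r$-tube} is the time dependent neighborhood $|u|\leq r$ of $x(t)$.

\begin{proposition}\label{cross}
There is a $\delta_0>0$ with the following property. Let $0<\delta<\delta_0$ and $r=\delta^{1/8}$. Suppose that the integers $k,p_1,\ldots,p_m$ and the sign $\epsilon=\pm1$ satisfy
\begin{equation}\label{event}
1\leq k\leq\delta^{-B},\qquad \delta^B\leq\epsilon(p_j-k\theta_j)\leq\tfrac12\quad (j=1,\ldots,m).
\end{equation}
Then there is no solution $u$ of Floer's equation on $\bbr\times\bbr/k\bbz$ with $E(u)\leq\delta$ that lies in the $r$-tube for $\epsilon s\geq0$ and has $|u(0,t_0)|=r$ for some $t_0$.
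\end{proposition}

\begin{proof}
Suppose that $u$ is such a solution. We take $\epsilon=1$; for $\epsilon=-1$ the same estimates are made on the half-cylinder $s\leq0$. Below $s\geq0$, the letter $C$ denotes constants independent of $\delta$, $k$ and $u$, and $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are norms on the circle $\bbr/k\bbz$ for fixed $s$. Set
$$e(s)=\|\partial_su\|_2^2,\qquad \rho=r^{N-1}=\delta^{2B+1}.$$
Then $\int e\,ds\leq\delta$, and $|\partial_su|\leq C\delta^{1/4}$ by (\ref{mvi}). We shall show that $|u(0,t_0)|\leq C\delta^{1/4}$, which is less than $r$ when $\delta$ is small.

{\it The hyperbolic component.} By (\ref{nfeq}),
$$(i\partial_t+S)w=-\partial_sw+g,\qquad |g|\leq C(r|w|+\rho).$$
Since $iS$ is hyperbolic, the inverse of $i\partial_t+S$ on $k$-periodic functions is convolution with an exponentially decaying kernel on $\bbr$ that does not depend on $k$. So it is bounded on $L^2$ and on $L^\infty$, uniformly in $k$. For small $\delta$ we can absorb the term $Cr|w|$, and we obtain
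\begin{equation}\label{west}
\|w\|_\infty\leq C\delta^{1/4},\qquad \|w\|_2^2\leq C(e(s)+k\rho^2).
\end{equation}

{\it The mean of the elliptic component.} Fix $j$ and put
$$\zeta=e^{-2\pi ip_jt/k}z_j,\qquad \lambda=2\pi(p_j-k\theta_j)/k.$$
By (\ref{event}) we have $\delta^{2B}\leq\lambda\leq\pi/k$. Since $P=0$ and $G$ is at least quadratic in $w$,
\begin{equation}\label{zeq}
\partial_s\zeta+i\partial_t\zeta-\lambda\zeta=f,\qquad |f|\leq C(|w|^2+\rho).
\end{equation}
Let $a(s)$ and $b(s)$ be the means of $\zeta$ and $f$ over the circle. Then $a'-\lambda a=b$, and $|b|\leq C(e(s)+\rho)$ by (\ref{west}). Now $a$ is bounded on $s\geq0$ and $\lambda>0$; this is the one place where the sign in (\ref{event}) is used. It follows that $a(s)=-\int_s^\infty e^{-\lambda(s'-s)}b(s')\,ds'$, whence
\begin{equation}\label{mean}
|a(s)|\leq C(\delta+\rho/\lambda)\leq C\delta.
\end{equation}

{\it The oscillation of the elliptic component.} On $e^{2\pi i\ell t/k}$ the operator $i\partial_t-\lambda$ has eigenvalue $-2\pi\ell/k-\lambda$, whose modulus is at least $\pi|\ell|/k$. So (\ref{zeq}) and (\ref{west}) give
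\begin{equation}\label{dt}
\|\partial_t\zeta\|_2^2\leq4\|(i\partial_t-\lambda)\zeta\|_2^2\leq C(e(s)+k\rho^2).
\end{equation}
For $1\leq \ell\leq k$ let $\Omega_\ell$ be the square $[0,\ell]\times[t_0,t_0+\ell]$, and let $\zeta_\ell$ be the mean of $\zeta$ over it. Integrating (\ref{dt}), we get
$$\iint_{\Omega_k}|\nabla\zeta|^2\leq C(\delta+k^2\rho^2)\leq C\delta.$$
In two dimensions the Poincar\'e inequality bounds the mean oscillation on a square by the $L^2$ norm of the gradient, with a constant independent of the size of the square. Hence $|\zeta_\ell-\zeta_{\ell'}|\leq C\delta^{1/2}$ whenever $\ell\leq\ell'\leq\min(2\ell,k)$. Moreover, $\zeta_k$ is the average of $a$ over $[0,k]$. Passing from $\ell=1$ to $\ell=k$ by doubling and using (\ref{mean}), we find
$$|\zeta_1|\leq C(1+\log k)\delta^{1/2}\leq C\delta^{1/4},$$
because $k\leq\delta^{-B}$.

Finally, choose $s_1\in[0,1]$ with $e(s_1)\leq\delta$. By (\ref{dt}) $\zeta$ varies by at most $C\delta^{1/2}$ on the segment $\{s_1\}\times[t_0,t_0+1]$. Since $|\partial_s\zeta|\leq C\delta^{1/4}$, it varies by at most $C\delta^{1/4}$ on all of $\Omega_1$. Thus $|z_j(0,t_0)|\leq C\delta^{1/4}$ for every $j$. Together with (\ref{west}) this is the required bound.
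\end{proof}

\begin{remark}
The statement is false on the other half-cylinder, even when $H$ is quadratic. In the notation of the proof, $\zeta=re^{\lambda s}$ is then a solution on $s\leq0$ with energy $\pi|p_j-k\theta_j|r^2$, and this can be much smaller than $\delta$.
\end{remark}

\section{Maps with Finitely Many Periodic Points}\label{finite}

\subsection{The Action Spectrum}\label{spectrum}
Suppose that $\varphi$ has finitely many periodic points $x=x_0,x_1,\ldots,x_\nu$, all of them fixed, and that $x$ is strongly non-degenerate with center of dimension $2m$. Choose cappings, let $a_i$ be the action of $x_i$, and add a constant to $H$ so that $a_0=0$. We write $x^k$ for the $k$th iterate of the capped orbit of $x$.

Consider $H^k$. By (F1) the values $c_0,\ldots,c_n$ are distinct modulo $1$. So by (F2) they belong to $n+1$ different fixed points, each with non-zero local Floer homology. By Theorem \ref{shelukhin} applied to $\varphi^k$, these local groups are one dimensional and all the others vanish. Thus the capped orbits with non-zero local homology form a sequence $y_l$, $l\in\bbz$, where $y_l$ has action $c_l$ and homology $\bbq$ in degree $2l-n$.

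These degrees all have the same parity, so the connecting maps in filtered Floer homology vanish. Hence $\HF^I(H^k)$ has as a basis the images of those $\alpha_l$ with $c_l\in I$, for every interval $I$ whose endpoints are not actions. Being non-degenerate, $x^k$ is one of the $y_l$. For this $l$ we have
\begin{equation}\label{carrier}
c_l=0,\qquad \mu(x^k)=2l-n.
\end{equation}
The next lemma uses the relation between action and mean index found in \cite{GG09}.

\begin{lemma}\label{gaps}
Suppose that $m<n$, that $k$ is sufficiently large, and that $\|ka_i\|\leq\gamma<1/(2n+2)$ for all $i$. Then for the $l$ of {\rm(\ref{carrier})},
$$-\gamma\leq c_{l-1}<0<c_{l+1}\leq\gamma.$$
\end{lemma}

\begin{proof}
The quantity $D=\Delta-2(n+1)\cala$ does not depend on the capping and is homogeneous under iteration. Monotonicity and periodicity give $|c_{l'}-c_l-\frac{l'-l}{n+1}|\leq1$. So by (F3) we have $|D(y_{l'})-D(x^k)|\leq4n+2$ for all $l'$. The left side is $k|D(x_i)-D(x)|$ for some $i$, so it vanishes when $k$ is large.

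Exactly $n+1$ consecutive spectral invariants lie in $[-\gamma,\gamma]$. If $c_l$ were the first or the last of them, the one at the other end would be $c_{l'}$ with $|l'-l|=n$. Then (F3) and (\ref{index}) would give
$$2n=|(2l'-n)-\mu(x^k)|\leq n+|\Delta(y_{l'})-\Delta(x^k)|+m\leq n+2(n+1)\gamma+m.$$
This is impossible, since $m\leq n-1$ and $2(n+1)\gamma<1$.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{main}
Let $\varphi$ be a Hamiltonian diffeomorphism of $\CP^n$. Suppose that $\varphi$ has a periodic point which is not elliptic and has a one-sided angle vector. Then $\varphi$ has infinitely many periodic points.
\end{theorem}

\begin{proof}
Suppose that there are only finitely many. The hypothesis passes to iterates, so we may assume that we are in the situation of Section \ref{spectrum}, with $x$ the given point, and that Lemma \ref{nf} applies. Let $A$ be as in Definition \ref{onesided}, and put $B=(A+1)(\nu+1)$. By Proposition \ref{flat} we can choose a chart and $J$ as in Section \ref{crossing}.

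First we choose the period. Take $(\tau,q)$ as in (\ref{os}) with $\tau$ small, and set
$$M=\lfloor(2\tau)^{-1/\nu}\rfloor,\qquad \delta=2/M.$$
As $\tau\to0$ we have $\delta\to0$, and eventually $\tau\geq\delta^{\nu+1}$. By Dirichlet's theorem there is an integer $1\leq b\leq M^\nu\leq1/(2\tau)$ with $\|bqa_i\|\leq1/M$ for $i=1,\ldots,\nu$. Put $k=b|q|$. Then
$$k\leq\tau^{-A-1}\leq\delta^{-B},\qquad \delta^B\leq\tau^A\leq b\{q\theta_j\}\leq\tfrac12.$$
Since $k\theta_j\equiv{\rm sign}(q)\,b\{q\theta_j\}$ mod $1$, condition (\ref{event}) holds with $\epsilon=-{\rm sign}(q)$. Also $k\geq|q|\to\infty$. So we can fix $\tau$ so small that $\delta<1$, that Proposition \ref{cross} applies, that Lemma \ref{gaps} applies with $\gamma=\delta/2$, and that no periodic orbit other than $x$ meets the $r$-tube, where $r=\delta^{1/8}$.

Next let $(K,J')$ be a regular $k$-periodic perturbation of $(H^k,J)$, with $K$ non-degenerate and equal to $H$ on the $r$-tube. We claim that if the perturbation is small enough, then
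\begin{enumerate}
\item[($*$)] no non-constant Floer trajectory of $(K,J')$ of energy at most $\delta$ converges to $x^k$ as $\epsilon s\to+\infty$.
\end{enumerate}
Indeed, such a trajectory has to leave the $r$-tube. Otherwise both its ends would be at $x$, and its energy would be zero by Stokes' theorem. So after a translation it lies in the tube for $\epsilon s\geq0$ and touches the boundary at $s=0$. Suppose that there were such trajectories for a sequence of perturbations tending to $(H^k,J)$. No sphere can bubble off, as $\delta<1$, so a subsequence would converge in $C^\infty_{\rm loc}$. The limit would contradict Proposition \ref{cross}. This proves ($*$).

Now take a generic $0<\eta<\delta/4$, so small that (F4) applies to the window $(-\eta,\eta)$, and take the perturbation small compared to $\eta$. Then $x^k$ is a cycle that spans $\HF^{(-\eta,\eta)}$. Let $l$ be as in (\ref{carrier}). The two windows $I$ used below have length less than $\delta$, so every trajectory counted in them has energy less than $\delta$.

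If $\epsilon=1$, let $I=(-\eta,\delta/2+\eta)$. By Lemma \ref{gaps} it contains $c_l$ and $c_{l+1}$. By ($*$) no boundary and no chain in the image of $h\cap$ involves $x^k$. So the coefficient of $x^k$ is a well defined linear functional on $\HF^I$ that vanishes on $h\cap\alpha_{l+1}=\alpha_l$. But $\alpha_l$ is represented by a non-zero multiple of $x^k$, which is a contradiction.

If $\epsilon=-1$, let $I=(-\delta/2-\eta,\eta)$, which contains $c_l$ and $c_{l-1}$. By ($*$) the chain $x^k$ is a cycle in this window and $h\cap x^k=0$. Its class is non-zero, since it is non-zero in $\HF^{(-\eta,\eta)}$, and so it is a non-zero multiple of $\alpha_l$. But $h\cap\alpha_l=\alpha_{l-1}\neq0$ in $\HF^I$, which is again a contradiction.
\end{proof}

When $m=1$ the arithmetic condition disappears by Lemma \ref{prevalent}, and we have

\begin{corollary}\label{onepair}
Let $n\geq2$. If a Hamiltonian diffeomorphism of $\CP^n$ has a strongly non-degenerate periodic point with a two dimensional center, then it has infinitely many periodic points.
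\end{corollary}

\subsection{Dimension Six}

\begin{corollary}\label{cp3}
Let $\varphi$ be a Hamiltonian diffeomorphism of $\CP^3$ with finitely many periodic points. Then every strongly non-degenerate periodic point of $\varphi$ is elliptic. In particular, all fixed points of a strongly non-degenerate pseudo-rotation of $\CP^3$ are elliptic.
\end{corollary}

\begin{proof}
Pass to an iterate as in Section \ref{spectrum}, and write the hyperbolic part of $d\varphi(x)$ as $L\oplus(L^T)^{-1}$. The center contributes a positive factor to $\det(I-d\varphi^2(x))$, and the hyperbolic part contributes
$$\det(I-L^2)\det(I-L^{-2})=(-1)^{n-m}\det(I-L^2)^2(\det L)^{-2}.$$
By (\ref{index}) and (\ref{carrier}) the product is positive, so $m\equiv n$ mod $2$. For $n=3$ this leaves $m=1$ and $m=3$, and Corollary \ref{onepair} excludes the first.
\end{proof}

\section{Examples}\label{examples}

\begin{example}\label{invisible}
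{\it A hyperbolic block that indices do not detect.} Let $1,\alpha,\beta$ be rationally independent, and consider the rotation of $\CP^3$ induced by the diagonal matrix with entries $1,e^{2\pi i\alpha},e^{-2\pi i\alpha},e^{2\pi i\beta}$. It is a strongly non-degenerate pseudo-rotation. At the first fixed point the block with angles $(\alpha,-\alpha)$ is conjugate to the cotangent lift of a rotation of $\bbr^2$. Composing that rotation with a dilation makes the block hyperbolic, while the Conley-Zehnder and mean indices of all its iterates remain zero. So the resulting non-elliptic data satisfy every relation among actions and indices that holds for true rotations. Corollary \ref{cp3} shows that no pseudo-rotation realizes them.
\end{example}

\begin{example}
{\it Resonant centers.} Theorem \ref{main} does not require the angles to be rationally independent. If $\beta$ is irrational and $b_1,\ldots,b_m$ are positive integers, then $(b_1\beta,\ldots,b_m\beta)$ is one-sided. More generally, the image of a one-sided vector under a matrix of non-negative integers with no zero row is one-sided.
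\end{example}

\begin{remark}\label{remains}
A vector that satisfies a relation $\sum b_j\theta_j\in\bbz$, with integers $b_j\geq0$ not all zero, is never one-sided. For such a vector the signs in (\ref{event}) cannot be made to agree near an exact return, and the center carries solutions of small energy on both sides of the orbit. Combining Theorem \ref{main} with \cite{GG14} and the parity argument above, what is left open is the following. A strongly non-degenerate, non-elliptic periodic point of a Hamiltonian diffeomorphism of $\CP^n$ with finitely many periodic points must have $2\leq m\leq n-2$, and its center must be either non-semisimple or a rotation whose angle vector is not one-sided. We do not know whether such a point can occur.
\end{remark}

\end{document}
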